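\documentclass[reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[equation]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ch}{ch}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Kum}{\mathrm{Kum}}
\newcommand{\OG}{\mathrm{OG}}
\newcommand{\even}{\mathrm{even}}
\newcommand{\odd}{\mathrm{odd}}

\begin{document}

\title[A short proof of the LLV decomposition]{A short proof of the LLV decomposition\\ for the known hyper-K\"ahler manifolds}
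\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Green, Kim, Laza and Robles computed the cohomology of the hyper-K\"ahler manifolds of $\mathrm{K3}^{[n]}$, $\Kum_n$, $\OG6$ and $\OG10$ type as a representation of the Looijenga--Lunts--Verbitsky (LLV) algebra. We give a shorter, topological proof. Each of the four types has a member with a divisorial contraction, and we read off the representation from cup products with classes pulled back along the contraction.

For O'Grady's two examples, the geometric input is the exceptional divisor, the second cohomology and the Euler number. The Hodge diamond of $\OG6$ and the vanishing of the odd cohomology of $\OG10$, on which the original proof rests, are obtained as consequences.
\end{abstract}

\maketitle

\section{Introduction}

Up to deformation, the known compact hyper-K\"ahler manifolds of dimension $2n\ge4$ are Beauville's series $\mathrm{K3}^{[n]}$ and $\Kum_n$ \cite{Bea} and O'Grady's examples $\OG10$ and $\OG6$ \cite{OG10,OG6}. For any compact hyper-K\"ahler manifold $X$, the Lefschetz operators and their duals generate a Lie algebra $\fg$ acting on $H^*(X)$, the \emph{LLV algebra}. Looijenga--Lunts \cite{LL} and Verbitsky \cite{Ver} identified it with $\so(V)$, where $V$ is the sum of $H^2(X)$ and a hyperbolic plane; its real form is $\so(4,b_2(X)-2)$. The splitting of $H^*(X)$ into irreducible $\fg$-modules is the \emph{LLV decomposition}. It depends only on the cohomology ring, and it determines the Hodge numbers.

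\begin{notation}
Let $\pm\varepsilon_0,\dots,\pm\varepsilon_r$ be the nonzero weights of $V$. We write $V_\mu$ for the irreducible module of highest weight $\mu=(\mu_0,\dots,\mu_r)=\sum\mu_i\varepsilon_i$, omitting final zeros. Formal characters are written in the variables $x_i=e^{\varepsilon_i}$. In terms of fundamental weights, the modules in the theorem below are $V_{(k)}=V_{k\varpi_1}$, $V_{(2,2)}=V_{2\varpi_2}$ and $V_{(1,1,1)}=V_{\varpi_3}=\wedge^3V$.
\end{notation}

\subsection{The decomposition in the four known cases}
The purpose of this paper is to give a simpler proof of the following result.

\begin{theorem}[Green--Kim--Laza--Robles \cite{GKLR}]\label{main}\leavevmode
\begin{enumerate}
\item The characters of the $\so(4,21)$-modules $H^*(\mathrm{K3}^{[n]})$ satisfy
\begin{equation}\label{eq:k3}
1+\Big(\sum_{i=0}^{11}(x_i+x_i^{-1})\Big)q+\sum_{n\ge2}\ch H^*(\mathrm{K3}^{[n]})\,q^n
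=\prod_{m\ge1}\prod_{i=0}^{11}\frac1{(1-x_iq^m)(1-x_i^{-1}q^m)}.
\end{equation}
\item Put
\[
B(q)=\sum_{k\ge0}\beta_kq^k=\prod_{m\ge1}\frac{\prod_j(1+x_0^{j_0}x_1^{j_1}x_2^{j_2}x_3^{j_3}q^m)}{\prod_{i=0}^3(1-x_iq^m)(1-x_i^{-1}q^m)},
\]
where $j$ runs over the elements of $\{\pm\frac12\}^4$ with $j_0+\dots+j_3\in2\ZZ$, and let $J_4(d)=d^4\prod_{p\mid d}(1-p^{-4})$. The characters of the $\so(4,5)$-modules $H^*(\Kum_n)$ satisfy
\begin{equation}\label{eq:kum}
1+\Big(\sum_{i=0}^{3}(x_i+x_i^{-1})+16\Big)q+\sum_{n\ge2}\ch H^*(\Kum_n)\,q^n
=\sum_{d\ge1}J_4(d)\,\frac{B(q^d)-1}{\beta_1q}.
\end{equation}
\item There is an isomorphism of $\so(4,6)$-modules
\[ H^*(\OG6,\RR)\cong V_{(3)}\oplus V_{(1,1,1)}\oplus V^{\oplus135}\oplus\RR^{\oplus240}. \]
\item There is an isomorphism of $\so(4,22)$-modules
\[ H^*(\OG10,\RR)\cong V_{(5)}\oplus V_{(2,2)}. \]
\end{enumerate}
\end{theorem}

The proof in \cite{GKLR} runs as follows. For the two series, it takes the Hodge structures computed by G\"ottsche--Soergel \cite{GS}, moves to a very general non-projective surface using \cite{dCM1}, and lifts from the Mumford--Tate algebra to $\fg$. For $\OG10$, it solves a linear system built from Salamon's relation and a computer-aided table of representations. This requires the vanishing of the odd cohomology, which is proved in \cite{dCRS} by Ng\^o's support theorem and also follows from the motivic results of \cite{FFZ}. For $\OG6$, it starts from the Hodge diamond of Mongardi--Rapagnetta--Sacc\`a \cite{MRS} (see also \cite{Wu}). The diamond leaves two candidates, and one is excluded by following Hodge structures through the rational double cover of $\mathrm{K3}^{[3]}$ type.

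We use instead a contraction $X\to Y$ for which $H^2(Y)$ is a hyperplane in $H^2(X)$. The Lefschetz triples of this hyperplane generate a subalgebra $\so(W)\subset\fg$, with $W$ a hyperplane in $V$. A graded map which is linear over $H^*(Y)$ is automatically $\so(W)$-linear (Lemma~\ref{rigid}). For the two series, this turns the decomposition theorem for the Hilbert--Chow morphism directly into \eqref{eq:k3} and \eqref{eq:kum}. For O'Grady's examples, it embeds the cohomology of the singular locus of $Y$ as an $\so(W)$-submodule of $H^*(X)$, which produces the components $V_{(2,2)}$ and $V_{(1,1,1)}$. The odd cohomology vanishes because the class of the exceptional divisor both annihilates it and satisfies hard Lefschetz (Corollary~\ref{odd}). Thus we need neither Mumford--Tate algebras nor the cohomology computations of \cite{MRS,dCRS,FFZ,Wu}. We do use the previously known Euler numbers and, for $\OG6$, Salamon's relation.

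\begin{remark}
Several of the ideas below are borrowed. Lemma~\ref{rigid} is standard; Felisetti--Shen--Yin \cite[\S3]{FSY} apply it to the intersection cohomology summand of a symplectic resolution. For $\mathrm{K3}^{[n]}$, the action of $\so(W)$ can also be seen in Oberdieck's formulas in terms of Nakajima operators \cite{Obe}. The treatment of generalized Kummer varieties by rank one local systems follows Nieper-Wi\ss kirchen \cite{NW}. The splitting in Proposition~\ref{split} is the usual one for semismall maps \cite{dCM2}, and its summands appear in \cite{MRS,dCRS}. From \cite{GKLR} we keep two observations: $\so(W)$ and $\fg$ have equal rank for the two series, and the Euler number of $\OG10$ leaves little room beside $V_{(5)}$.
\end{remark}

\subsection{Structure of the paper}
Section~\ref{sec:llv} recalls the LLV algebra and proves Lemma~\ref{rigid}. Section~\ref{sec:known} proves Theorem~\ref{main} case by case. The textbook facts on representations that we use are listed in Appendix~\ref{app}.

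\section{The Looijenga--Lunts--Verbitsky algebra}\label{sec:llv}

A real representation is determined by its complexification, so we use complex coefficients from now on. On the cohomology of a variety of dimension $d$, we let $h$ act in degree $k$ by $k-d$, and we write $L_y$ for the cup product with a class $y$ of degree $2$.

\subsection{The structure of the algebra}
Let $X$ be a compact hyper-K\"ahler manifold of dimension $2n$. Its Beauville--Bogomolov form is nondegenerate and satisfies the Fujiki relation
\begin{equation}\label{eq:fujiki}
\int_Xy^{2n}=c\,(y,y)^n\qquad(y\in H^2(X))
\end{equation}
with a constant $c\neq0$. Set $V=\CC u_-\oplus H^2(X)\oplus\CC u_+$, where $u_\pm$ are isotropic, orthogonal to $H^2(X)$, and $(u_-,u_+)=-1$.

\begin{theorem}[{Looijenga--Lunts \cite[\S4]{LL}, Verbitsky \cite{Ver}}]\label{LLV}
For every $y\in H^2(X)$ with $(y,y)\ne0$ there is an $\mathfrak{sl}(2)$-triple $(L_y,h,\Lambda_y)$ acting on $H^*(X)$. The Lie algebra $\fg$ generated by these triples is identified with $\so(V)$ in such a way that $h$ acts on the three summands of $V$ by $-2,0,2$, and
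\begin{equation}\label{eq:L}
L_yu_-=y,\qquad L_yy'=(y,y')u_+,\qquad L_yu_+=0\qquad(y,y'\in H^2(X)).
\end{equation}
The subalgebra $\so(H^2(X))$ acts on $H^*(X)$ by derivations extending its standard action on $H^2(X)$. The subring generated by $H^2(X)$ is a $\fg$-submodule isomorphic to $V_{(n)}$.
\end{theorem}

This submodule is the \emph{Verbitsky component}. We number the weights so that $u_\pm$ has weight $\pm\varepsilon_0$. Then $h$ acts on a vector of weight $\theta$ by $2\theta_0$.

\subsection{The subalgebra attached to a hyperplane}
Let $P\subset H^2(X)$ be a nondegenerate hyperplane, and put
\[ W=\CC u_-\oplus P\oplus\CC u_+\subset V. \]
The elements $L_y$ and $\Lambda_y$, for $y$ general in $P$, span the parts of degree $2$ and $-2$ of $\so(W)$. Hence they generate $\so(W)$. We denote the irreducible $\so(W)$-modules by $W_\lambda$.

\begin{lemma}\label{rigid}
A linear map $\varphi\colon M\to M'$ between finite-dimensional $\mathfrak{sl}(2)$-modules which commutes with $L$ and $h$ also commutes with $\Lambda$. Consequently, a linear map between finite-dimensional $\so(W)$-modules which commutes with $h$ and with all $L_y$, $y\in P$, is $\so(W)$-linear.
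\end{lemma}

\begin{proof}
The vector $\varphi\in\Hom(M,M')$ has weight $0$ and is killed by $L$, so it generates a trivial submodule.
\end{proof}

\begin{remark}\label{rank}
If $b_2(X)$ is odd, then a Cartan subalgebra of $\so(W)$ is also one of $\fg$, and $W$ and $V$ have the same nonzero weights. In this case the formal character of a $\fg$-module is equal to that of its restriction to $\so(W)$.
\end{remark}

\section{The LLV decomposition of the known examples}\label{sec:known}

Since the $\fg$-module $H^*(X)$ is a deformation invariant, it is enough to treat one manifold of each type. Throughout, $S$ is a projective K3 surface or an abelian surface.

\subsection{Hilbert schemes of K3 surfaces}
We begin with a discussion valid for both kinds of surfaces. Let $P=H^2(S)$ and $W=H^{\even}(S)$, with $u_-=1$ and $u_+$ the class of a point. The Lefschetz triples of $S$ make $H^*(S)$ an $\so(W)$-module. For a K3 surface this is the standard module $W$. For an abelian surface it is $W\oplus U$, where $U=H^{\odd}(S)$ is a half-spin module (by \cite[\S3]{LL} and triality). After changing the sign of $\varepsilon_3$ if necessary, the weights of $U$ are the vectors $j$ of Theorem~\ref{main}(2). This change does not affect characters of $\so(9)$.

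The cohomology of the symmetric product $S^{(a)}$ is the $a$-th symmetric power of $H^*(S)$ in the graded sense. It is an $\so(W)$-module on which $L_y$ is the cup product with $y^{(a)}=\sum_i\mathrm{pr}_i^*y$. For a partition $\alpha=(1^{a_1}2^{a_2}\cdots)$ of $N$, put $|\alpha|=\sum a_m$ and $S^{(\alpha)}=\prod_mS^{(a_m)}$, and give $H^*(S^{(\alpha)})$ the tensor product action. Then
\begin{equation}\label{eq:gen}
\sum_{N\ge0}\sum_{\alpha\vdash N}\ch H^*(S^{(\alpha)})\,q^N=\prod_{m\ge1}\ \sum_{a\ge0}\ch H^*(S^{(a)})\,q^{ma}.
\end{equation}
By the generating series for symmetric and exterior powers, this is the right side of \eqref{eq:k3} if $S$ is a K3 surface, and it is $B(q)$ if $S$ is abelian.

Let $\rho\colon S^{[N]}\to S^{(N)}$ be the Hilbert--Chow morphism, and let $\kappa_\alpha\colon S^{(\alpha)}\to S^{(N)}$ be the finite map $(Z_m)_m\mapsto\sum mZ_m$. G\"ottsche and Soergel \cite{GS} proved that
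\[ R\rho_*\CC[2N]\cong\bigoplus_{\alpha\vdash N}\kappa_{\alpha*}\CC[2|\alpha|]. \]
Tensoring with a local system $\cF$ on $S^{(N)}$ and taking hypercohomology gives an isomorphism
\begin{equation}\label{eq:GS}
H^*(S^{[N]},\rho^*\cF)\cong\bigoplus_{\alpha\vdash N}H^*(S^{(\alpha)},\kappa_\alpha^*\cF)
\end{equation}
which commutes with $h$. It is linear over $H^*(S^{(N)})$, because it comes from an isomorphism of complexes on $S^{(N)}$. In particular, it carries the cup product with $\rho^*y^{(N)}$ to the cup product with $\kappa_\alpha^*y^{(N)}=\sum_mm\,y^{(a_m)}$. The coefficients $m$ can be removed, for all $y$ at once, by rescaling each tensor factor, since
\begin{equation}\label{eq:scale}
m^{-h/2}\,(mL_y)\,m^{h/2}=L_y.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
Let $S$ be a K3 surface and $X=S^{[n]}$ with $n\ge2$. The map $y\mapsto\rho^*y^{(n)}$ is an isometry of $P$ onto a hyperplane of $H^2(X)$ \cite{Bea}. By \eqref{eq:GS} for $\cF=\CC$, \eqref{eq:scale} and Lemma~\ref{rigid}, the $\so(W)$-modules $H^*(X)$ and $\bigoplus_{\alpha\vdash n}H^*(S^{(\alpha)})$ are isomorphic. Now \eqref{eq:k3} follows from Remark~\ref{rank} and \eqref{eq:gen}.
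\end{proof}

\subsection{Generalized Kummer varieties}
Here the Jordan totient enters as a count: there are $J_4(d)$ characters of $\ZZ^4$ of exact order $d$.

\begin{proof}[Proof of Theorem~\ref{main}(2)]
Let $S$ be abelian, $N=n+1\ge3$, and $s\colon S^{(N)}\to S$ the sum map. Take $X=(s\rho)^{-1}(0)$. Again $y\mapsto y_X:=\rho^*y^{(N)}|_X$ is an isometry of $P$ onto a hyperplane of $H^2(X)$ \cite{Bea,Rap2}. The translation map
\[ t\colon S\times X\to S^{[N]},\qquad(a,Z)\mapsto Z+a, \]
is the base change along $s\rho$ of multiplication by $N$ on $S$. Hence
\[ H^*(S)\otimes H^*(X)\cong\bigoplus_{\cL}H^*(S^{[N]},\rho^*s^*\cL) \]
as graded $H^*(S^{[N]})$-modules, where $\cL$ runs over the rank one local systems on $S$ of order dividing $N$. Since $H^1(X)=0$, restriction to the two factors shows that $t^*\rho^*y^{(N)}=Ny\otimes1+1\otimes y_X$.

Suppose that $\cL$ has order $d$, and apply \eqref{eq:GS} to $\cF=s^*\cL$. If $d$ divides every part of $\alpha$, then $s\kappa_\alpha$ factors through multiplication by $d$, so $\kappa_\alpha^*\cF$ is trivial. Otherwise $\kappa_\alpha^*\cF$ pulls back to a nontrivial rank one local system on the torus $S^{|\alpha|}$, and so has no cohomology. By \eqref{eq:scale} and Lemma~\ref{rigid} we obtain an isomorphism of $\so(W)$-modules
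\[ H^*(S)\otimes H^*(X)\cong\bigoplus_{d\mid N}\Big(\bigoplus_{\alpha\vdash N/d}H^*(S^{(\alpha)})\Big)^{\oplus J_4(d)}. \]
By Remark~\ref{rank} and \eqref{eq:gen}, this gives $\beta_1\ch H^*(X)=\sum_{d\mid N}J_4(d)\beta_{N/d}$, which is \eqref{eq:kum} in degree $n\ge2$. The constant terms of \eqref{eq:kum} agree. For the linear terms, use $\wedge^2U\cong\so(W)\cong\wedge^2W$ to get
\[ \beta_2=\ch\big(\Sym^2W\oplus(W\otimes U)\oplus\wedge^2U\big)+\beta_1=\beta_1(\ch W+1). \]
Thus $\beta_2/\beta_1+J_4(2)=\ch W+16$.
\end{proof}

\subsection{The exceptional divisor of O'Grady's resolutions}
Let $Y$ be the moduli space of sheaves on $S$ with Mukai vector $(2,0,-2)$, semistable for a generic polarization; if $S$ is abelian, replace it by a fiber of its Albanese map. Let $\pi\colon X\to Y$ be the blow-up of the reduced singular locus $\Sigma$. Then $X$ is of $\OG10$ type if $S$ is a K3 surface, and of $\OG6$ type if $S$ is abelian \cite{OG10,OG6,LS}. Write $\Omega$ for the singular locus of $\Sigma$, and $\Sigma^\circ=\Sigma\setminus\Omega$. Let $\iota\colon E\hookrightarrow X$ be the reduced exceptional divisor, $p\colon E\to\Sigma$ the projection, and $\delta=[E]\in H^2(X)$. We use the following facts. The first two are from \cite{OG10,OG6,LS} and are summarized in \cite[\S2]{BG}.

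\begin{enumerate}
\item[(G1)] For $\OG10$, $\Sigma$ is the symmetric square of $S^{[2]}$, and $\Omega\cong S^{[2]}$ is its diagonal. For $\OG6$, $\Sigma\cong(S\times S^\vee)/\pm1$, and $\Omega$ is finite.
\item[(G2)] $Y$ has transversal $A_1$ singularities along $\Sigma^\circ$. Thus $E^\circ=p^{-1}(\Sigma^\circ)$ is a $\PP^1$-bundle over $\Sigma^\circ$, and $\delta$ has degree $-2$ on its fibers. The complement $F=E\setminus E^\circ$ is a bundle of smooth quadric threefolds over $\Omega$.
\item[(G3)] $b_2(X)$ is $24$ for $\OG10$ \cite{Rap2} and $8$ for $\OG6$ \cite{OG6}. The map $\pi^*$ identifies $H^2(Y)$ with a nondegenerate hyperplane $P\subset H^2(X)$ \cite[Theorem 1.7]{PR}.
\item[(G4)] The Euler number $e(X)$ is $176904$ for $\OG10$ \cite{Moz,HLS} and $1920$ for $\OG6$ \cite{Rap1}.
\end{enumerate}

For $y\in P$ we have $\int_X\delta y^{2n-1}=0$, since $\dim\Sigma=2n-2$. By \eqref{eq:fujiki} this integral equals $c\,(\delta,y)(y,y)^{n-1}$. Hence $\delta$ spans $P^\perp$, and in particular $(\delta,\delta)\neq0$.

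As a finite quotient of a manifold, $\Sigma$ satisfies Poincar\'e duality. So we can define $\gamma\colon H^k(\Sigma)\to H^{k+2}(X)$ and $\tau\colon H^{k+2}(X)\to H^k(\Sigma)$ by
\[ \gamma(a)\cap[X]=\iota_*(p^*a\cap[E]),\qquad\tau(z)\cap[\Sigma]=p_*(\iota^*z\cap[E]). \]
Proper push-forward in Borel--Moore homology commutes with restriction to open sets. Therefore $\tau(z)|_{\Sigma^\circ}$ is the integral of $z|_{E^\circ}$ along the fibers of the $\PP^1$-bundle.

\begin{proposition}\label{split}
The operators $h$ and $L_y$, $y\in P$, on $H^*(\Sigma)$ extend to an action of $\so(W)$. The maps $\gamma$ and $\tau$ are $\so(W)$-linear, and $\tau\gamma=-2$.
\end{proposition}

\begin{proof}
Both maps commute with $h$, and with $L_y$ by the projection formula. The class $\gamma(a)$ is the image of the product of $p^*a$ with the class of $E$ in $H^2_E(X)$, so $\iota^*\gamma(a)=p^*a\cdot\iota^*\delta$. Hence $\tau\gamma(a)=a\,\tau(\delta)=-2a$. It follows that $\gamma$ identifies $H^*(\Sigma)$ with the image of $\gamma\tau$. By Lemma~\ref{rigid}, $\gamma\tau$ is an $\so(W)$-linear endomorphism of $H^*(X)$, and the claims follow.
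\end{proof}

\begin{lemma}\label{detect}
Let $z\in H^*(X)$ satisfy $\tau(z)=\tau(\delta z)=0$. Then $z|_{E^\circ}=0$, and the Poincar\'e dual of $\delta z$ lies in the image of $H_*(F)\to H_*(X)$.
\end{lemma}

\begin{proof}
By Leray--Hirsch, $z|_{E^\circ}=p^*a+\delta\,p^*b$ with $a,b\in H^*(\Sigma^\circ)$. Integrating $z$ along the fibers gives $b=0$, and then integrating $\delta z$ gives $a=0$. By the exact sequence $H_*(F)\to H_*(E)\to H^{BM}_*(E^\circ)$, the class $\iota^*z\cap[E]$ comes from $H_*(F)$. Its image in $H_*(X)$ is $\delta z\cap[X]$.
\end{proof}

\begin{corollary}\label{odd}
Manifolds of $\OG10$ or $\OG6$ type have no odd cohomology.
\end{corollary}

\begin{proof}
The manifold $S^{[2]}$ is simply connected and has no odd cohomology. Hence $\Sigma$ has no odd cohomology, by (G1). Neither does $F$, by (G2) and the Leray spectral sequence. Lemma~\ref{detect} now shows that $L_\delta$ vanishes on $H^{\odd}(X)$. Since $(\delta,\delta)\ne0$, so does $h=[L_\delta,\Lambda_\delta]$. But the eigenvalues of $h$ on $H^{\odd}(X)$ are odd.
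\end{proof}

\subsection{O'Grady's 10-dimensional example}
Here $\dim V=26$ and $\dim W=25$.

\begin{lemma}\label{sigma10}
The $\so(W)$-module $H^*(\Sigma)$ contains $W_{(2,2)}$.
\end{lemma}

\begin{proof}
Let $M=S^{[2]}$. Its LLV algebra $\fg(M)\cong\so(25)$ acts on $H^*(\Sigma)=\Sym^2H^*(M)$, with Lefschetz operators given by the cup products with $H^2(\Sigma)\cong H^2(M)$. The restriction $P\to H^2(\Sigma)$ is injective, because $\gamma(y|_\Sigma)=\delta y$ and $L_\delta$ is injective below the middle degree. Both spaces have dimension $23$, so it is bijective. By Lemma~\ref{rigid}, applied to the identity of $H^*(\Sigma)$, the two actions have the same triples $(L_y,h,\Lambda_y)$ for general $y$. Thus $\so(W)$ and $\fg(M)$ have the same image in $\mathfrak{gl}(H^*(\Sigma))$. This identifies the two simple Lie algebras, and it respects the labeling of modules by highest weights, since $\so(25)$ has no outer automorphisms.

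The Verbitsky component of $M$ therefore gives $\Sym^2W_{(2)}\subset H^*(\Sigma)$. If $w_i\in W$ is a nonzero vector of weight $\varepsilon_i$, then $(w_0^2)\cdot(w_1^2)-(w_0w_1)\cdot(w_0w_1)$ is a highest weight vector of weight $(2,2)$ in $\Sym^2W_{(2)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(4)]
By Proposition~\ref{split} and Lemma~\ref{sigma10}, some irreducible summand $V_\mu$ of $H^*(X)$ contains $W_{(2,2)}$. The branching rule (R3) forces $\mu=(a,2,b)$ with integers $a\ge2\ge b\ge0$. In particular, $V_\mu$ is not the Verbitsky component. By Corollary~\ref{odd}, (G4) and (R2),
\[ \dim V_\mu\le e(X)-\dim V_{(5)}=176904-139230=37674. \]
Suppose that $a+2+b\ge5$, and choose $k\in\{5,6\}$ of the same parity as this sum. By (R4), $\varepsilon_0+\dots+\varepsilon_{k-1}$ is a weight of $V_\mu$. Its Weyl orbit has $2^k\binom{13}{k}\ge41184$ elements, which is too many. Hence $\mu=(2,2)$. Since $\dim V_{(2,2)}=37674$, there are no further summands.
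\end{proof}

\subsection{O'Grady's 6-dimensional example}
Here $\dim V=10$, $\dim W=9$ and $\dim P=7$. The Betti numbers of $\Sigma$ already determine its module structure.

\begin{lemma}\label{sigma6}
As an $\so(W)$-module, $H^*(\Sigma)\cong W_{(2)}\oplus\wedge^3W$.
\end{lemma}

\begin{proof}
The graded pieces of $H^*(\Sigma)=H^{\even}(S\times S^\vee)$ have dimensions $1,28,70,28,1$. The top piece is a highest weight line of weight $(2)$. It generates a copy of $W_{(2)}$, with graded pieces $\CC,P,\Sym^2P,P,\CC$. A complement has graded dimensions $21,42,21$, so by (R1) it is a sum of modules $\wedge^kW$ with $0\le k\le4$. For these five modules, the eigenspaces $h=2$ and $h=0$ have dimensions
\[ (0,1),\quad(1,7),\quad(7,22),\quad(21,42),\quad(35,56). \]
The last one is too large to occur. In each of the first three, the second number exceeds twice the first. So the complement is $\wedge^3W$.
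\end{proof}

\begin{lemma}\label{kernel}
If $V_\mu\subset H^*(X)$ is an irreducible $\fg$-submodule with $\tau(V_\mu)=0$, then $V_\mu$ is standard or trivial.
\end{lemma}

\begin{proof}
Lemma~\ref{detect} applies to every $z\in V_\mu$. A class $y\in P$ restricts to zero on $F$, because $\Omega$ is finite, so $y\delta z=0$. Thus the annihilator of $V_\mu$ in $\Sym^2H^2(X)$ contains the traceless tensors $y\delta$. Being stable under $\so(H^2(X))$, it contains all traceless tensors, as these form an irreducible module. In particular, $L_\eta^2=0$ on $V_\mu$ for the isotropic class $\eta$ of weight $\varepsilon_1$. Now $L_\eta$ is a root vector for $\varepsilon_0+\varepsilon_1$, and the corresponding $\mathfrak{sl}(2)$ has the weight $\mu_0+\mu_1$ in $V_\mu$. Hence $\mu_0+\mu_1\le1$. The $\mu_i$ are integers by Corollary~\ref{odd}, so $\mu$ is $(1)$ or $0$.
\end{proof}

\begin{lemma}\label{wedge4}
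The module $\wedge^4V$ does not occur in $H^*(X)$.
\end{lemma}

\begin{proof}
Choose an orthonormal basis $y_0,\dots,y_7$ of $H^2(X)$ with $y_0\in\CC\delta$, and set
\[ \xi=y_1^2+\dots+y_7^2-3y_0^2\in H^4(X). \]
We first show that $\xi|_{E^\circ}=0$. The classes $\tau(\xi)$, $\tau(\delta\xi)$ and $\tau(\delta y_0^2)$ are $\so(P)$-invariant. By Lemma~\ref{sigma6}, the space $H^2(\Sigma)\cong P\oplus\wedge^2P$ has no invariants, so $\tau(\xi)=0$. Likewise, the invariants in $H^4(\Sigma)\cong\Sym^2P\oplus\wedge^3P\oplus P$ form a line. For distinct $i,j,k$, the relation \eqref{eq:fujiki} gives $\int_Xy_i^2y_j^2y_k^2=c/15$ and $\int_Xy_i^4y_j^2=3c/15$. With $c'=(\delta,\delta)c/15\neq0$, we get
\[
\int_\Sigma\tau(\delta y_0^2)\,y_1^2=\int_X\delta^2y_0^2y_1^2=3c',\qquad
\int_\Sigma\tau(\delta\xi)\,y_1^2=\int_X\delta^2\xi y_1^2=(3+6-9)c'=0.
\]
By the first equation, pairing with $y_1^2$ is injective on the line of invariants. By the second, $\tau(\delta\xi)=0$. So $\xi|_{E^\circ}=0$ by Lemma~\ref{detect}.

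It follows that $\tau(\xi z)|_{\Sigma^\circ}=0$ for all $z$. The restriction $H^6(\Sigma)\to H^6(\Sigma^\circ)$ is injective, since its kernel is the image of $H_2(\Omega)=0$. Hence $\tau(\xi z)=0$ for all $z\in H^4(X)$.

Now suppose that $\wedge^4V=\wedge^4W\oplus(y_0\wedge\wedge^3W)$ is contained in $H^*(X)$. Put $z_\pm=u_\pm\wedge y_0\wedge y_1\wedge y_2$, so that $z_-\in H^4(X)$. By \eqref{eq:L}, $L_{y_i}^2z_-$ equals $-z_+$ for $i\le2$ and $z_+$ for $i\ge3$. Thus $\xi z_-=(-2+5+3)z_+=6z_+$, and $\tau(z_+)=0$. So $\tau$ vanishes on the irreducible $\so(W)$-module $y_0\wedge\wedge^3W$. It also vanishes on $\wedge^4W$, which does not occur in $H^*(\Sigma)$. This contradicts Lemma~\ref{kernel}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(3)]
The Verbitsky component contains $H^0(X)$ and $H^2(X)$. By Corollary~\ref{odd} and hard Lefschetz, a complement lies in degrees $4$, $6$ and $8$. By (R1), its irreducible summands are among the $\wedge^kV$, $0\le k\le4$, and $V_{(1,1,1,1,\pm1)}$. The restrictions of $\wedge^2V$ and $V_{(1,1,1,1,\pm1)}$ to $\so(W)$ are $\wedge^2W\oplus W$ and $\wedge^4W$. They have no summand in common with $H^*(\Sigma)$, so Lemma~\ref{kernel} excludes these modules. Lemma~\ref{wedge4} excludes $\wedge^4V$. Again by Lemma~\ref{kernel}, composition with $\tau$ is an injection
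\[ \Hom_{\fg}(\wedge^3V,H^*(X))\hookrightarrow\Hom_{\so(W)}(\wedge^3W\oplus\wedge^2W,H^*(\Sigma))\cong\CC, \]
so $\wedge^3V$ occurs at most once. It does occur, because $H^*(X)$ contains $\wedge^3W$, while $V_{(3)}$, $V$ and $\CC$ do not, by (R3). Therefore
\[ H^*(X)\cong V_{(3)}\oplus\wedge^3V\oplus V^{\oplus a}\oplus\CC^{\oplus b} \]
for some $a$ and $b$.

Salamon's relation \cite{Sal} for a hyper-K\"ahler manifold of dimension $2n$ is
\[ nb_{2n}=2\sum_{i=1}^{2n}(-1)^i(3i^2-n)\,b_{2n-i}. \]
Here it reads $b_6=6b_4+310$. Together with $18+2b_4+b_6=e(X)=1920$, it gives $b_4=199$. Counting dimensions in degree $4$ and in total, we find
\[ 199=36+28+a,\qquad1920=210+120+10a+b. \]
Hence $a=135$ and $b=240$.
\end{proof}

\appendix
\section{Representations of orthogonal Lie algebras}\label{app}

Let $V$ be a complex quadratic space of dimension $m\ge5$. The following facts are standard; see \cite[Lectures 14, 19, 24, 25]{FH}.

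\begin{enumerate}
\item[(R1)] The highest weights of $\so(V)$ are the sequences $\mu_0\ge\dots\ge\mu_{r-1}\ge|\mu_r|$ with all entries in $\ZZ$ or all in $\frac12+\ZZ$, and with $\mu_r\ge0$ if $m$ is odd. The largest eigenvalue of $h$ on $V_\mu$ is $2\mu_0$. For $k<m/2$, the module $\wedge^kV$ is irreducible of highest weight $\varepsilon_0+\dots+\varepsilon_{k-1}$.

\item[(R2)] The module $V_{(k)}$ is the space of traceless tensors in $\Sym^kV$, and
\[ \dim V_{(k)}=\binom{m+k-1}{k}-\binom{m+k-3}{k-2},\qquad\dim V_{(2,2)}=\frac{m(m+1)(m+2)(m-3)}{12}. \]

\item[(R3)] Let $m=2r+2$, and let $W\subset V$ be a nondegenerate hyperplane. The restriction of $V_\mu$ to $\so(W)$ is the sum of the $W_\lambda$ with $\lambda_i-\mu_i\in\ZZ$ and
\[ \mu_0\ge\lambda_0\ge\mu_1\ge\lambda_1\ge\dots\ge\lambda_{r-1}\ge|\mu_r|. \]

\item[(R4)] A dominant weight $\nu$ is a weight of $V_\mu$ if $\mu-\nu$ is a sum of positive roots. These include the $\varepsilon_i\pm\varepsilon_j$ with $i<j$. So it suffices that $\mu-\nu$ have integer entries, nonnegative partial sums, even total sum and last entry zero.
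\end{enumerate}

\begin{thebibliography}{GKLR22}

\bibitem[Bea83]{Bea} A. Beauville, \emph{Vari\'et\'es k\"ahl\'eriennes dont la premi\`ere classe de Chern est nulle}, J. Differential Geom. \textbf{18} (1983), 755--782.

\bibitem[BG22]{BG} V. Bertini and F. Giovenzana, \emph{Hodge structure of O'Grady's singular moduli spaces}, arXiv:2203.07917.

\bibitem[dCM00]{dCM1} M. A. de Cataldo and L. Migliorini, \emph{The Douady space of a complex surface}, Adv. Math. \textbf{151} (2000), 283--312.

\bibitem[dCM02]{dCM2} M. A. de Cataldo and L. Migliorini, \emph{The hard Lefschetz theorem and the topology of semismall maps}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{35} (2002), 759--772.

\bibitem[dCRS21]{dCRS} M. A. de Cataldo, A. Rapagnetta and G. Sacc\`a, \emph{The Hodge numbers of O'Grady 10 via Ng\^o strings}, J. Math. Pures Appl. \textbf{156} (2021), 125--178.

\bibitem[FFZ21]{FFZ} S. Floccari, L. Fu and Z. Zhang, \emph{On the motive of O'Grady's ten-dimensional hyper-K\"ahler varieties}, Commun. Contemp. Math. \textbf{23} (2021); arXiv:1911.06572.

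\bibitem[FH91]{FH} W. Fulton and J. Harris, \emph{Representation theory: a first course}, Graduate Texts in Mathematics 129, Springer, 1991.

\bibitem[FSY22]{FSY} C. Felisetti, J. Shen and Q. Yin, \emph{On intersection cohomology and Lagrangian fibrations of irreducible symplectic varieties}, Trans. Amer. Math. Soc. \textbf{375} (2022); arXiv:2108.02464.

\bibitem[GKLR22]{GKLR} M. Green, Y.-J. Kim, R. Laza and C. Robles, \emph{The LLV decomposition of hyper-K\"ahler cohomology (the known cases and the general conjectural behavior)}, Math. Ann. \textbf{382} (2022), 1517--1590; arXiv:1906.03432.

\bibitem[GS93]{GS} L. G\"ottsche and W. Soergel, \emph{Perverse sheaves and the cohomology of Hilbert schemes of smooth algebraic surfaces}, Math. Ann. \textbf{296} (1993), 235--245.

\bibitem[HLS19]{HLS} K. Hulek, R. Laza and G. Sacc\`a, \emph{The Euler number of hyper-K\"ahler manifolds of OG10 type}, arXiv:1902.00781.

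\bibitem[LL97]{LL} E. Looijenga and V. Lunts, \emph{A Lie algebra attached to a projective variety}, Invent. Math. \textbf{129} (1997), 361--412.

\bibitem[LS06]{LS} M. Lehn and C. Sorger, \emph{La singularit\'e de O'Grady}, J. Algebraic Geom. \textbf{15} (2006), 753--770.

\bibitem[Moz06]{Moz} S. Mozgovoy, \emph{The Euler number of O'Grady's ten-dimensional symplectic manifold}, Ph.D. thesis, Universit\"at Mainz, 2006.

\bibitem[MRS18]{MRS} G. Mongardi, A. Rapagnetta and G. Sacc\`a, \emph{The Hodge diamond of O'Grady's six-dimensional example}, Compos. Math. \textbf{154} (2018), 984--1013.

\bibitem[NW09]{NW} M. Nieper-Wi\ss kirchen, \emph{Twisted cohomology of the Hilbert schemes of points on surfaces}, Doc. Math. \textbf{14} (2009), 749--770.

\bibitem[Obe21]{Obe} G. Oberdieck, \emph{A Lie algebra action on the Chow ring of the Hilbert scheme of points of a K3 surface}, Comment. Math. Helv. \textbf{96} (2021), 65--77.

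\bibitem[O'G99]{OG10} K. O'Grady, \emph{Desingularized moduli spaces of sheaves on a K3}, J. Reine Angew. Math. \textbf{512} (1999), 49--117.

\bibitem[O'G03]{OG6} K. O'Grady, \emph{A new six-dimensional irreducible symplectic variety}, J. Algebraic Geom. \textbf{12} (2003), 435--505.

\bibitem[PR13]{PR} A. Perego and A. Rapagnetta, \emph{Deformation of the O'Grady moduli spaces}, J. Reine Angew. Math. \textbf{678} (2013), 1--34.

\bibitem[Rap07]{Rap1} A. Rapagnetta, \emph{Topological invariants of O'Grady's six dimensional irreducible symplectic variety}, Math. Z. \textbf{256} (2007), 1--34.

\bibitem[Rap08]{Rap2} A. Rapagnetta, \emph{On the Beauville form of the known irreducible symplectic varieties}, Math. Ann. \textbf{340} (2008), 77--95.

\bibitem[Sal96]{Sal} S. Salamon, \emph{On the cohomology of K\"ahler and hyper-K\"ahler manifolds}, Topology \textbf{35} (1996), 137--155.

\bibitem[Ver96]{Ver} M. Verbitsky, \emph{Cohomology of compact hyperk\"ahler manifolds and its applications}, Geom. Funct. Anal. \textbf{6} (1996), 601--611.

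\bibitem[Wu21]{Wu} B. Wu, \emph{Hodge numbers of O'Grady 6 via Ng\^o strings}, arXiv:2105.08545.

\end{thebibliography}

\end{document}
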